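\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[arrow,matrix]{xy}

\title{On cluster algebras of quivers with Markov-like subquivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\lt}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hy}{\hat{y}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
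\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that a cluster algebra is not Noetherian as soon as its quiver has an
oriented square of double arrows as a full subquiver. It differs from its upper
cluster algebra as soon as the quiver has a full subquiver that is $X_7$ or
comes from a once-punctured closed surface of any positive genus.

It follows that almost all cluster algebras of large rank are non-Noetherian.
For quivers without multiple arrows we find the exact growth rate of the number
of exceptions. In any fixed rank, we show that a typical cluster algebra is
Noetherian only if its quiver is acyclic.
\end{abstract}

\maketitle

Consider the Markov quiver and the \emph{double square},
\[
\xymatrix@=1.3pc{
& {1} \ar@<-0.5ex>[dr] \ar@<0.5ex>[dr] \\
{3} \ar@<-0.5ex>[ur] \ar@<0.5ex>[ur] && {2} \ar@<-0.5ex>[ll] \ar@<0.5ex>[ll]
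}
\qquad\qquad
\xymatrix@=1.3pc{
{1} \ar@<-0.5ex>[r] \ar@<0.5ex>[r] & {2} \ar@<-0.5ex>[d] \ar@<0.5ex>[d] \\
{4} \ar@<-0.5ex>[u] \ar@<0.5ex>[u] & {3} \ar@<-0.5ex>[l] \ar@<0.5ex>[l]
}
\]
By a \emph{surface quiver} we mean the adjacency quiver of a triangulation of a
closed surface of genus $g\geq1$ with one puncture. The Markov quiver is the
case $g=1$. Ladkani~\cite{Lad13} proved that a surface quiver $Q$ has the
following features:
\begin{itemize}
\item all in-degrees and out-degrees are $2$, so that the cluster algebra
$\cA(Q)$ has a grading with every cluster variable in degree $1$;
\item $\cA(Q)$ is a non-Noetherian ring;
\item it is a proper subring of the upper cluster algebra $\cU(Q)$;
\item no mutation sequence of $Q$ is maximal green;
\item some $\Hom$-finite cluster category of $Q$ has unreachable
cluster-tilting objects;
\item $Q$ lies outside the class $\cP$ of Kontsevich and
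Soibelman~\cite{KS08}.
\end{itemize}

This gives one finite mutation class for each genus. Our aim is to show that
such behaviour can be forced by a small full subquiver, and that apart from the
gradings and the $\Hom$-finiteness it is the typical behaviour of a quiver.

Call a quiver \emph{positive} if its cluster algebra has a grading in which all
cluster variables are homogeneous of positive degree. Surface quivers, the
quiver $X_7$ of~\cite{DO08} and the double square are positive. Call a quiver
\emph{thick} if any two of its vertices are joined by at least two arrows, and
the multiplicities $a,b,c$ of the sides of any oriented triangle, taken in any
order, satisfy $ab\geq2c$. Thick oriented triangles are positive as well.

\begin{thmA}
Let $Q$ be any quiver and let $P$ be a positive full subquiver of $Q$.
\begin{enumerate}
\item[(a)] Give the initial variables outside $P$ degree $0$. Then every Laurent
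monomial of every cluster variable of $Q$ has non-negative degree.
\item[(b)] The ring $\cA(Q)$ fails to be Noetherian in each of these cases:
\begin{enumerate}
\item[(i)] $P$ is the double square;
\item[(ii)] $P$ is a surface quiver or $X_7$, and is a strongly connected
component of~$Q$;
\item[(iii)] $P$ is an oriented triangle and $Q$ is thick.
\end{enumerate}
\item[(c)] If $P$ is a surface quiver or $X_7$, then $\cU(Q)$ is not integral
over $\cA(Q)$. In particular, $\cA(Q)\neq\cU(Q)$.
\item[(d)] $Q$ admits no reddening sequence, hence no maximal green sequence.
\item[(e)] For every non-degenerate Jacobi-finite potential on $Q$, the shift of
the canonical cluster-tilting object of the cluster category is unreachable.
\item[(f)] $Q$ lies outside the class $\cP$.
\end{enumerate}
\end{thmA}

Parts (b)(i) and (c) place no condition on the rest of $Q$. Taking for $Q=P$ a
surface quiver recovers the last five features listed above.

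Let $\cQ(n,N)$ be the set of quivers on $n$ labelled vertices with at most $N$
arrows between any two vertices.

\begin{thmB}\leavevmode
\begin{enumerate}
\item[(a)] Fix $N\geq1$. There is $c>0$ such that, for large $n$, all but a
fraction $e^{-cn^2}$ of the quivers $Q\in\cQ(n,N)$ have these properties:
no ring between $\cA(Q)$ and $\cU(Q)$, including these two, is Noetherian;
$\cA(Q)\neq\cU(Q)$; $Q$ has no reddening sequence; and $Q\notin\cP$.
\item[(b)] Among the $3^{n(n-1)/2}$ quivers in $\cQ(n,1)$, the number whose
cluster algebra is Noetherian is $2^{n^2/2+o(n^2)}$. The same formula counts
those with $\cU(Q)$ Noetherian, those with $\cA(Q)=\cU(Q)$, those with a
reddening sequence, and those in $\cP$.
\item[(c)] Fix $n$. For a fraction of $\cQ(n,N)$ tending to $1$ as $N\to\infty$,
the ring $\cA(Q)$ is Noetherian if and only if $Q$ is acyclic. Hence the
fraction with $\cA(Q)$ Noetherian tends to $n!\,2^{-n(n-1)/2}$.
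\end{enumerate}
\end{thmB}

The substance of Theorem~A lies in parts (a)--(c). For the examples of $P$ given
above, parts (d)--(f) follow from Muller's theorem that reddening sequences pass
to full subquivers~\cite{Mul16}, and we include them for comparison. The earlier
results on (b) and (c) concern particular families. Berenstein, Fomin and
Zelevinsky~\cite[Theorem~1.24]{BFZ05} showed that a skew-symmetric cluster
algebra of rank $3$ is finitely generated only if it is acyclic. Part (b)(iii)
extends this to thick quivers of every rank. For non-acyclic rank $3$, Lee, Li
and Mills~\cite{LLM15} proved that $\cA\neq\cU$. Moon and Wong~\cite{MW24}
treated closed surfaces of positive genus with several punctures. Non-Noetherian
upper cluster algebras were found by Speyer~\cite{Spe13} and by Gross, Hacking
and Keel~\cite{GHK15}. Such statements do not pass formally from a subquiver to
the whole quiver, because inverting the other variables may give more than the
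cluster algebra of the subquiver (Example~\ref{ex:loop}).

Section~\ref{sec:grad} describes the leading terms of cluster variables with
respect to a subquiver and deduces part (a) of Theorem~A. Part (b) is the
subject of Section~\ref{sec:noeth}, part (c) of Section~\ref{sec:upper}, and the
remaining parts of Section~\ref{sec:red}. Theorem~B is proved in
Section~\ref{sec:count}.

We do not settle whether every quiver without a reddening sequence has
$\cA\neq\cU$ (see~\cite{Mills18} for conjectures of this kind). Nor do we decide
whether (b)(ii) holds without the assumption on components.

\section{Gradings of full subquivers}
\label{sec:grad}

Quivers are finite and have no loops or oriented $2$-cycles. The vertices of $Q$
are $1,\dots,n$, and $b_{kl}$ is the number of arrows $l\to k$ minus the number
of arrows $k\to l$, as in~\cite{DWZ10}. The rings $\cA(Q)$ and $\cU(Q)$ are taken
over $\bZ$, without coefficients. Throughout, $I$ is a set of vertices and $J$ is
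its complement. When a full subquiver $P$ is given, $I$ is its vertex set.

In this section we use principal coefficients $y_1,\dots,y_n$ at the initial
seed~\cite{FZ07}. A seed $t$ has a cluster $x^t$, an exchange matrix $B^t$ and
algebraically independent elements $\hy^t_1,\dots,\hy^t_n$. Write $f\equiv f'$ if
$f/f'$ is a Laurent monomial in the $y_l$. Then $(\hy^t)^u\equiv(x^t)^{B^tu}$ for
$u\in\bZ^n$.

Let $t'=\mu_k(t)$ and $\varepsilon=\pm1$. Let $E$ be the involution of $\bZ^n$
that fixes $e_l$ for $l\neq k$ and sends $e_k$ to
$-e_k+\sum_l\max(0,-\varepsilon b^t_{lk})e_l$. The exchange relation
and~\cite[Proposition~3.9]{FZ07} can be written as
\begin{equation}\label{e:mut}
\begin{aligned}
(x^{t'})^m&\equiv(x^t)^{Em}\bigl(1+(\hy^t_k)^\varepsilon\bigr)^{m_k},\\
(\hy^{t'})^u&=(\hy^t)^{E^Tu}\bigl(1+(\hy^t_k)^\varepsilon\bigr)^{-(B^tu)_k}.
\end{aligned}
\end{equation}
We shall use the following simple fact twice. Let $R$ be a Laurent polynomial
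ring over $\bQ$, let $p\in R$ be a non-zero non-unit, and let $z=p/z'$ for an
indeterminate $z'$. Then
\begin{equation}\label{e:pole}
z^a\in R[z'^{\pm1}]\quad\text{implies}\quad a\geq0 .
\end{equation}

An \emph{$I$-seed} is a seed reached from the initial one by mutations at
vertices of $I$. Write $y_J=(y_j)_{j\in J}$. In an $I$-seed $s$ we have
$x^s_j=x_j$ for $j\in J$. Moreover, for $i\in I$ and $j\in J$, the elements
$x^s_i$, $\hy^s_i$ and $\hy^s_j/y_j$ do not involve $y_J$.

Fix a total order on the group $\bZ^J$. For a non-zero Laurent polynomial $f$ in
$y_J$, with coefficients rational in the other variables, let $\nu(f)\in\bZ^J$ be
its least exponent and let $\lt(f)$ be the corresponding term. Extend $\nu$ and
$\lt$ to the ambient field, so that $\nu$ is a valuation and $\lt$ is
multiplicative.

\begin{theorem}\label{t:lead}
For every seed $t$ there are an $I$-seed $s$ and a matrix
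$H\in\mathrm{GL}_n(\bZ)$, whose rows indexed by $I$ are non-negative, such that
\begin{equation}\label{e:x}
\lt\bigl((x^t)^m\bigr)\equiv(x^s)^{Hm}\qquad(m\in\bZ^n).
\end{equation}
\end{theorem}

When all the $y_j$ have positive valuation, this amounts to the results of Cao
and Li~\cite{CL20} and Qin~\cite{Qin24} on setting some of the coefficients to
zero. General faces of the Newton polytopes of $F$-polynomials are studied by
Fei~\cite{Fei19} and by Li and Pan~\cite{LP22}. We need arbitrary orders, and we
give a direct proof from the Laurent phenomenon.

\begin{proof}
We show by induction along a mutation sequence that there are $s$ and $H$
satisfying~\eqref{e:x} and
\begin{equation}\label{e:y}
\lt\bigl((\hy^t)^{H^Tu}\bigr)=(\hy^s)^u\qquad(u\in\bZ^n).
\end{equation}
This is clear for the initial seed.

The two identities have two consequences. First, comparing exponents of $x^s$
gives $HB^tH^T=B^s$. Second, let $i\in I$. The variable $x^t_k$ is Laurent in $y$
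and the cluster of $\mu_i(s)$, and that cluster does not involve $y_J$. So
$\lt(x^t_k)$ is Laurent in the same elements, and $H_{ik}\geq0$
by~\eqref{e:pole}.

Now let $t'=\mu_k(t)$. If $\nu(\hy^t_k)\neq0$, choose $\varepsilon$ with
$\varepsilon\nu(\hy^t_k)>0$. Then $\lt(1+(\hy^t_k)^\varepsilon)=1$, and
by~\eqref{e:mut} the pair $(s,HE)$ works for $t'$.

Suppose that $\nu(\hy^t_k)=0$. Let $q$ be row $k$ of $H^{-1}$. By~\eqref{e:y},
$\eta=\lt(\hy^t_k)$ equals $(\hy^s)^q$. Hence $\eta\neq1$, and $q$ is supported
on $I$. Put $z_l=\lt(x^t_l)$ and $z'_k=\lt(x^{t'}_k)$. Then $z_kz'_k$ is
$1+\eta$ times a monomial, and both this monomial and $\eta$ are Laurent
monomials in $y$ and the $z_l$ with $l\neq k$. It follows that $y$, $z'_k$ and
the $z_l$ with $l\neq k$ are algebraically independent. Therefore the leading
term of any Laurent polynomial in $x^{t'}$ and $y$ is a Laurent polynomial in
these elements. This applies to
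\[
x^s_l=\lt(x^s_l)\equiv z^{H^{-1}e_l},
\]
in which $z_k$ has exponent $q_l$. By~\eqref{e:pole}, $q_l\geq0$ for all $l$.

The equation $qH=e_k^T$ now expresses $e_k^T$ as a non-negative integer
combination of the rows of $H$ indexed by $I$. These rows are non-negative,
integral and linearly independent. So there is $i\in I$ with $q=e_i^T$ and
$e_i^TH=e_k^T$. In particular, $\eta=\hy^s_i$.

Let $E$ and $E'$ be the involutions for $(t,k)$ and $(s,i)$, both with
$\varepsilon=1$. Put $s'=\mu_i(s)$ and $H'=E'HE$. By~\eqref{e:mut},
\begin{align*}
\lt\bigl((x^{t'})^m\bigr)&\equiv(x^s)^{HEm}(1+\eta)^{m_k},\\
\lt\bigl((\hy^{t'})^{H'^Tu}\bigr)&=(\hy^s)^{E'^Tu}(1+\eta)^{-(B^tH'^Tu)_k}.
\end{align*}
We have $(H'm)_i=-(HEm)_i=-(Em)_k=m_k$, so the first expression is
$\equiv(x^{s'})^{H'm}$. The map $E^T$ changes only the $k$-th coordinate and
$b^t_{kk}=0$, so $e_k^TB^tE^T=e_k^TB^t$. Similarly $e_i^TB^sE'^T=e_i^TB^s$. Thus
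\[
e_k^TB^tH'^T=e_k^TB^tH^TE'^T=e_i^THB^tH^TE'^T=e_i^TB^s ,
\]
and the second expression is $(\hy^{s'})^u$. Hence $(s',H')$ works for $t'$.
\end{proof}

Suppose that $P$ is positive, with degrees $d=(d_i)_{i\in I}$. Give $x_i$ degree
$d_i$ for $i\in I$, and give all other initial variables and all the $y_l$ degree
$0$. Then $\hy_l$ has degree $w_l=\sum_{i\in I}d_ib_{il}$, which vanishes for
$l\in I$.

\begin{cor}\label{c:nonneg}
Every Laurent monomial of every cluster variable of $Q$, with principal
coefficients or without coefficients, has non-negative degree.
\end{cor}
\begin{proof}
With principal coefficients, a cluster variable has the form $x^gF(\hy)$ for a
polynomial $F$~\cite[Corollary~6.3]{FZ07}. So the coefficient of $y_J^e$ in it is
homogeneous of degree $\deg x^g+\sum_jw_je_j$. Order $\bZ^J$ first by
$\sum_jw_je_j$ and then lexicographically. The leading term then has the lowest
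degree that occurs. By Theorem~\ref{t:lead}, it is a product of factors of degree
$0$ and non-negative powers of the $x^s_i$ with $i\in I$. Each $x^s_i$ is
homogeneous and specializes to a cluster variable of $P$, so it has positive
degree. Setting $y=1$ gives the statement without coefficients.
\end{proof}

This is part (a) of Theorem~A.

\begin{example}\label{ex:pos}
A surface quiver is positive and has infinitely many cluster variables, all of
degree $1$~\cite[\S1]{Lad13}.

The quiver $X_7$ consists of three triangles $0\to a\rightrightarrows b\to0$
sharing the vertex $0$. Up to scalars it has one grading, with degree $2$ at $0$
and degree $1$ elsewhere. The only other quiver in its mutation class is
$\mu_0(X_7)$~\cite{DO08}, where the degrees are all $1$. In any seed the degrees
are therefore a multiple of one of these two vectors. A mutation keeps six of
them, so they stay positive. Mutating alternately at the ends of a double arrow
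of $X_7$ gives infinitely many cluster variables of degree $1$.
\end{example}

\begin{example}\label{ex:loop}
Let $Q$ be the Markov quiver with a further vertex $4$ and arrows $2\to4\to1$.
Mutating at $4,1,2$ in this order gives the cluster variable
\[
x=\frac{(x_1+x_2)^2+x_3^2x_4}{x_1x_2x_4}.
\]
Thus $\cA(Q)$ contains the element $x_4x-2=(x_1^2+x_2^2+x_3^2x_4)/(x_1x_2)$ of
degree $0$. If the vertex $4$ is frozen and $x_4$ is inverted, the resulting
cluster algebra has only $\bZ[x_4^{\pm1}]$ in degree $0$. So it is strictly
smaller than $\cA(Q)[x_4^{-1}]$.
\end{example}

\section{On the Noetherian property}
\label{sec:noeth}

All three cases of part (b) rest on one lemma. Let $K=\bQ(x_j:j\in J)$. For a
ring $R$ with $\cA(Q)\subseteq R\subseteq K[x_i^{\pm1}:i\in I]$, let $\Gamma(R)$
be the submonoid of $\bZ^I$ generated by the exponents that occur in elements of
$R$. Note that $\Gamma(\cA(Q))$ is generated by the exponents that occur in
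cluster variables.

\begin{lemma}\label{l:monoid}
Let $d\in\bZ^I$ satisfy $d\cdot m>0$ for all non-zero $m\in\Gamma(R)$. If $R$ is
Noetherian, then the monoid $\Gamma(R)$ is finitely generated.
\end{lemma}
\begin{proof}
The ring $KR$ is a localization of $R$, so it is Noetherian. It equals
$K\oplus\mathfrak{m}$, where $\mathfrak{m}$ is the ideal of elements without
constant term. Let $f_1,\dots,f_p$ generate $\mathfrak{m}$. For every $r$, each
$f\in R$ is congruent modulo $\mathfrak{m}^r$ to a polynomial in the $f_l$ over
$K$. All exponents $m$ occurring in $\mathfrak{m}^r$ have $d\cdot m\geq r$.
Taking $r$ large, we see that every exponent of $f$ is a sum of exponents of the
$f_l$.
\end{proof}

\begin{cor}\label{c:deg1}
Let $P$ be positive, with infinitely many cluster variables of degree $1$. If
every non-zero element of $\Gamma(R)$ has positive degree, then $R$ is not
Noetherian.
\end{cor}
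\begin{proof}
The cluster variables of $P$ are linearly independent~\cite{CKLP13}, so those of
degree $1$ involve infinitely many Laurent monomials. They are obtained from
cluster variables of $Q$ by setting $x_j=1$ for $j\in J$. Hence $\Gamma(R)$ has
infinitely many elements of degree $1$ and cannot be finitely generated.
\end{proof}

We begin with the double square. Its vertices are read modulo $4$ and have degree
$1$. The next lemma adapts the idea of Speyer~\cite{Spe13}, also used
in~\cite[\S6]{GHK15}, that generic coefficients leave only constants in
degree~$0$.

\begin{lemma}\label{l:square}
Let $L$ be a field and let $c_1,\dots,c_4\in L^\times$. Assume that
$(c_1c_3)^p(c_2c_4)^q\neq1$ for all integers $p,q\geq0$ that are not both zero.
Put $x'_l=(x_{l-1}^2+c_lx_{l+1}^2)/x_l$. Let
$f\in L[x_1^{\pm1},\dots,x_4^{\pm1}]$ remain Laurent when any one $x_l$ is
replaced by $x'_l$. Then every non-constant monomial of $f$ has positive degree.
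\end{lemma}
\begin{proof}
All five Laurent rings are bigraded by the degree in $x_1,x_3$ and the degree in
$x_2,x_4$. So we may assume that $f$ is non-zero and bihomogeneous. Write
$f=G/\prod_lx_l^{r_l}$, where $r_l\in\bZ$ and $G$ is a polynomial of bidegree
$(a,b)$ that is divisible by no $x_l$. If $r_l>0$, the hypothesis on $f$ shows
that $(x_{l-1}^2+c_lx_{l+1}^2)^{r_l}$ divides the non-zero polynomial
$G|_{x_l=0}$. Hence $2r_1,2r_3\leq b$ and $2r_2,2r_4\leq a$, and so
\[
\deg f=a+b-r_1-r_2-r_3-r_4\geq0 .
\]

Suppose that $\deg f=0$. Then $2r_1=2r_3=b$ and $2r_2=2r_4=a$. So $G|_{x_l=0}$ is
a non-zero scalar times a power of $x_{l+2}$ times
$(x_{l-1}^2+c_lx_{l+1}^2)^{r_l}$. Let $\kappa_l$ be the coefficient in $G$ of the
monomial of bidegree $(a,b)$ in $x_l$ and $x_{l+1}$ alone. We get
$\kappa_{l+1}=c_l^{r_l}\kappa_{l+2}\neq0$ for every $l$. The product of these four
equations gives $(c_1c_3)^{r_1}(c_2c_4)^{r_2}=1$. Thus all the $r_l$ vanish,
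$a=b=0$, and $f$ is constant.
\end{proof}

We say that a double square in $Q$ is \emph{marked} if some other vertex receives
arrows from $1$ and from $2$ and is not joined to $3$ or $4$.

\begin{prop}\label{p:square}
The double square is positive. If it is a full subquiver of $Q$, then $\cA(Q)$ is
not Noetherian. If it is moreover marked, then no ring $R$ with
$\cA(Q)\subseteq R\subseteq\cU(Q)$ is Noetherian.
\end{prop}
\begin{proof}
With principal coefficients, $\hy_l=c_lx_{l+1}^2/x_{l-1}^2$ for $l\in I$, where
$c_l=y_l\prod_{j\in J}x_j^{b_{jl}}$. The $c_l$ are multiplicatively independent,
so Lemma~\ref{l:square} applies to every cluster variable of $Q$, with $L=K(y)$.
Setting $y=1$, we find that every non-zero element of $\Gamma(\cA(Q))$ has
positive degree. The case $Q=P$ shows that the double square is positive.

Mutating the double square at two opposite vertices reverses its arrows. Doing so
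alternately at $1,3$ and at $2,4$ produces cluster variables of degree $1$. Their
values at $x_1=\dots=x_4=1$ are $2,8,64,\dots$, subject to
$u_{r+1}u_{r-1}=2u_r^2$, so there are infinitely many of them. Now apply
Corollary~\ref{c:deg1}.

If the square is marked by the vertex $j$, then $x_j$ has positive exponent in
both $c_1c_3$ and $c_2c_4$. So Lemma~\ref{l:square} applies with $y=1$ to every
element of $\cU(Q)$, and Corollary~\ref{c:deg1} applies to $R$.
\end{proof}

For a representation $M$ over $\mathbb{C}$, let
$F_M=\sum_e\chi(\Gr_e(M))y^e$, where $\Gr_e(M)$ is the variety of
subrepresentations of dimension vector $e$. The $F$-polynomial of every cluster
variable of $Q$ is $F_M$ for some representation $M$ of
$Q$~\cite[Theorem~5.1]{DWZ10}.

\begin{prop}\label{p:comp}
Let $P$ be positive, with infinitely many cluster variables of degree $1$. If $P$
is a strongly connected component of $Q$, then $\cA(Q)$ is not Noetherian.
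\end{prop}
\begin{proof}
The set $J$ splits into three parts: the set $J_+$ of vertices with arrows to
$P$, the set $J_-$ of vertices with arrows from $P$, and the set $J_0$ of
vertices not joined to $P$. There is no path from $J_-$ to $J_+$. The number
$w_j$ is positive on $J_+$, negative on $J_-$ and zero on $J_0$.

Let $x=x^gF_M(\hy)$ be a cluster variable with principal coefficients. The
subrepresentation generated by the spaces $M_j$, $j\in J_-$, vanishes on $J_+$.
It is the only subrepresentation with its dimension vector, so it contributes a
term to $F_M$. Hence the terms of $x$ of lowest degree are exactly those with
$e_j=0$ on $J_+$ and $e_j=\dim M_j$ on $J_-$. Their sum is $\lt(x)$ for a
suitable order on $\bZ^{J_+\cup J_-}$.

Apply Theorem~\ref{t:lead} with $I\cup J_0$ in place of $I$. Since $I$ and $J_0$
are not joined, the variables of the seed $s$ at vertices of $I$ have positive
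degree, and its other variables do not involve any $x_i$ with $i\in I$. So the
lowest-degree part of $x$ either has positive degree or involves no such $x_i$.
Thus every non-zero element of $\Gamma(\cA(Q))$ has positive degree, and
Corollary~\ref{c:deg1} applies.
\end{proof}

By Example~\ref{ex:pos}, this proves (b)(ii). For (b)(iii) we need to know how
thick quivers mutate. The argument is a variant of the one for Warkentin's
forks~\cite{War14}.

\begin{lemma}\label{l:thick}
Let $Q^{(0)}$ be thick and let $Q^{(p)}=\mu_{k_p}(Q^{(p-1)})$, where consecutive
terms of the sequence $k_1,k_2,\dots$ are distinct. Then for $p\geq1$:
\begin{enumerate}
\item[(a)] Any two vertices of $Q^{(p)}$ are joined by at least two arrows.
\item[(b)] If $j\to k_p\to i$ in $Q^{(p)}$, then $i\to j$, and this side of the
triangle has multiplicity at least that of each of the other two.
\item[(c)] An oriented triangle of $Q^{(p)}$ that avoids $k_p$ avoids all of
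$k_1,\dots,k_p$, and is an oriented triangle of $Q^{(0)}$ with the same
multiplicities.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $p$ and put $k=k_p$. Let $i\to k\to j$ in $Q^{(p-1)}$, with
multiplicities $a,b\geq2$. If $i\to j$ there, then $Q^{(p)}$ has more than $ab$
arrows $i\to j$. Otherwise there are $c$ arrows $j\to i$, and we must check that
$ab-c\geq\max(a,b)$. If $p=1$ or the triangle avoids $k_{p-1}$, then $ab\geq2c$,
which suffices. If the triangle contains $k_{p-1}$, then $c\leq\max(a,b)$ by (b),
which also suffices. This proves (a) and (b).

By (b), an oriented triangle of $Q^{(p)}$ that avoids $k$ consists only of
in-neighbours of $k$ or only of out-neighbours of $k$. So it is unchanged from
$Q^{(p-1)}$, and there too all arrows between it and $k$ point the same way.
Suppose that $p>1$ and that it has the form $r\to i\to j\to r$ with $r=k_{p-1}$.
By (b) for $Q^{(p-1)}$, either $r\to k\to j$ or $i\to k\to r$, a contradiction.
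So the triangle avoids $k_{p-1}$, and (c) follows by induction.
\end{proof}

In particular, all quivers in the mutation class of a thick oriented triangle are
oriented triangles. Giving each vertex the multiplicity of the opposite side
defines a grading that is compatible with mutation. So such a triangle is
positive.

The use of tropical valuations in the next proof goes back to~\cite{BFZ05}.

\begin{prop}\label{p:thick}
The cluster algebra of a thick quiver $Q$ is Noetherian if and only if $Q$ is
acyclic.
\end{prop}
\begin{proof}
Acyclic cluster algebras are finitely generated~\cite{BFZ05,Mul14}. If $Q$ is not
acyclic, it contains an oriented triangle $P$, since any two vertices are joined.
Put $\Gamma=\Gamma(\cA(Q))$ and
\[
C=\{\theta\in\bR^I:\theta\cdot m\geq0\text{ for all }m\in\Gamma\}.
\]
By Corollary~\ref{c:nonneg}, $C$ contains the grading $d$ of $P$. We claim that
\begin{equation}\label{e:strict}
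\theta\cdot m>0\qquad\text{for all non-zero $\theta\in C$ and non-zero $m\in\Gamma$.}
\end{equation}

Let $v$ be the valuation that assigns to a Laurent polynomial the minimum of
$\theta\cdot m$ over its exponents $m$. It is non-negative on cluster variables.
These are subtraction-free expressions, so in an exchange relation
$x_kx'_k=M_1+M_2$ we have
\[
v(x_k)+v(x'_k)=\min\bigl(v(M_1),v(M_2)\bigr).
\]
Call the set of vertices of a seed at which $v>0$ its \emph{support}. The support
is never empty, since otherwise the displayed rule would give $\theta=0$. The
rule also shows that each vertex of the support has an out-neighbour in the
support. So the support contains an oriented cycle, and by Lemma~\ref{l:thick}(a)
it contains an oriented triangle. In the initial seed the support is therefore
$I$, and all the $\theta_i$ are positive.

It suffices to check~\eqref{e:strict} for the exponents of a cluster variable
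$x$. This is clear if $x$ is initial or if $v(x)>0$. Otherwise $x$ arises at the
last step of a sequence $k_1,\dots,k_p$ as in Lemma~\ref{l:thick}, and the support
of the last seed contains an oriented triangle avoiding $k_p$. By part (c) of
that lemma, this triangle avoids all of $k_1,\dots,k_p$. Its variables are thus
initial, and it must be $P$. So $x$ is obtained by mutations outside $I$, and it
is a polynomial in the $x_i$ with $i\in I$~\cite[Proposition~11.2]{FZ03}. As the
$\theta_i$ are positive, \eqref{e:strict} follows.

Suppose that $\cA(Q)$ is Noetherian. By~\eqref{e:strict} for $\theta=d$ and
Lemma~\ref{l:monoid}, $\Gamma$ is generated by finitely many non-zero elements.
Then~\eqref{e:strict} shows that $C\setminus\{0\}$ is both open and closed in the
connected space $\bR^I\setminus\{0\}$. But it contains $d$ and not $-d$, a
contradiction.
\end{proof}

\section{On the upper cluster algebra}
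\label{sec:upper}

Surface quivers have potentials with finite-dimensional Jacobian algebra over
$\mathbb{C}$, by~\cite{Lad12} and~\cite[\S3]{Lad13}. So does $X_7$,
by~\cite{Lad23}, where the proof is computer-assisted. Hence part (c) of
Theorem~A is a special case of the following statement.

\begin{prop}\label{p:upper}
Let $P$ be a positive full subquiver of $Q$ that has a potential with
finite-dimensional Jacobian algebra. Then $\cU(Q)$ contains a non-zero
homogeneous element of negative degree, and this element is not integral over
$\cA(Q)$.
\end{prop}
\begin{proof}
Fix $i\in I$, and let $M$ be the injective hull of the simple module $S_i$ over
the Jacobian algebra. For $k\in I$, the arrows of $P$ at $k$ and the potential
give maps
\[
M_k\xrightarrow{\ \beta\ }M_\tout\xrightarrow{\ \gamma\ }M_\tin
\xrightarrow{\ \alpha\ }M_k ,\qquad\gamma\beta=0,\quad\alpha\gamma=0 .
\]
Here $M_\tout$ and $M_\tin$ are the direct sums of the spaces at the other ends
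of the outgoing and incoming arrows. The first two maps compute $\Hom(S_k,M)$ and
$\Ext^1(S_k,M)$, see~\cite[\S10]{DWZ10}. So $g_k=\dim\ker\gamma-\dim M_k$ equals
$-1$ for $k=i$ and $0$ otherwise. In the ambient field of $Q$ with principal
coefficients, put
\[
f=x_i^{-1}F_M(\hy)\prod_{j\in J}x_j^r ,
\]
with $r$ so large that $f$ is polynomial in each $x_j$. This element is
homogeneous of degree $-d_i$.

We claim that $f$ is Laurent in each cluster adjacent to the initial one. For
mutation at a vertex of $J$ this holds by the choice of $r$. For $k\in I$ we
argue as in~\cite[Lemma~5.2]{DWZ10}. If the spaces $N_l$, $l\neq k$, of a
submodule $N\subseteq M$ are fixed, then $N_k$ ranges over all subspaces between
$\alpha(N_\tin)$ and $\beta^{-1}(N_\tout)$. Let $\delta$ be the difference of the
dimensions of these two spaces. Integrating with respect to the Euler
characteristic, we write $f$ as an integer combination of terms, each of which is
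a Laurent monomial times $(1+\hy_k)^\delta$. The exponent of $x_k$ in that
monomial is $a=g_k+\dim N_\tin-\dim N_\tout$. Since $\gamma(N_\tout)$ lies in
$N_\tin\cap\ker\alpha$ and the image of $\beta$ lies in $\ker\gamma$,
\begin{align*}
\dim N_\tin-\dim\alpha(N_\tin)&\geq\dim N_\tout-\dim(N_\tout\cap\ker\gamma),\\
\dim M_k-\dim\beta^{-1}(N_\tout)&\leq\dim\ker\gamma-\dim(N_\tout\cap\ker\gamma).
\end{align*}
Subtracting gives $a\geq-\delta$. So each term is Laurent after mutation at $k$,
which proves the claim. The extended exchange matrix has full rank, and hence $f$
is Laurent in every cluster~\cite[\S1.2]{BFZ05}.

Setting $y=1$ might send $f$ to zero, so we first set every $y_l$ equal to one
indeterminate $\tau$. The result $f_\tau$ is non-zero, because $F_M$ has constant
term $1$. Let $h$ be its order of vanishing at $\tau=1$. The variables of any
cluster are units for the $(\tau-1)$-adic valuation, and their residues form a
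cluster of $\cA(Q)$, so they are algebraically independent. Hence $h$ can be read
off from the coefficients of $f_\tau$ in any cluster, and $(\tau-1)^{-h}f_\tau$ is
Laurent over $\bZ[\tau^{\pm1}]$ in every cluster. Its value at $\tau=1$ is a
non-zero element of $\cU(Q)$ of degree $-d_i$.

The lowest degree of a Laurent polynomial is a valuation. By
Corollary~\ref{c:nonneg} it is non-negative on $\cA(Q)$, and therefore on every
element that is integral over $\cA(Q)$.
\end{proof}

\section{On reddening sequences and the class $\cP$}
\label{sec:red}

The last three parts of Theorem~A follow quickly from
Corollary~\ref{c:nonneg}. The opposite of a positive quiver is positive, so the
choice of orientation conventions does not matter here.

\begin{prop}\label{p:red}
If $Q$ has a positive full subquiver, then parts {\rm(d)}, {\rm(e)} and
{\rm(f)} of Theorem~A hold.
\end{prop}
\begin{proof}
The $F$-polynomials of cluster variables have constant term $1$~\cite{DWZ10}. So
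by Corollary~\ref{c:nonneg}, the $g$-vector of any cluster variable satisfies
$\sum_{i\in I}d_ig_i\geq0$. In particular, $-e_i$ is not a $g$-vector for
$i\in I$.

At the end of a reddening sequence the $g$-vectors are $-e_1,\dots,-e_n$,
by~\cite{BDP14,NZ12}. This gives (d). The indices of the summands of reachable
cluster-tilting objects are $g$-vectors~\cite{Pla11}, whereas the shifted
canonical summands have indices $-e_k$. This gives (e). Finally, every quiver in
$\cP$ has a reddening sequence~\cite{BM20}, so (f) follows from (d).
\end{proof}

\section{Counting quivers}
\label{sec:count}

We turn to Theorem~B. All the properties in its parts (a) and (b) are invariant
under mutation; for reddening sequences this is shown in~\cite{Mul16}. Say that
$Q$ is \emph{obstructed} if some quiver in its mutation class contains a marked
double square, and some quiver in its mutation class contains the Markov quiver,
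in both cases as a full subquiver. By Propositions~\ref{p:square}, \ref{p:upper}
and~\ref{p:red}, an obstructed quiver has all the properties listed in part (a).
A quiver with an obstructed full subquiver is itself obstructed. We call a quiver
\emph{simple} if it has no multiple arrows.

\begin{lemma}\label{l:cross}
There is a number $r$ such that any two simple quivers $X$ and $Y$, with $r$
vertices each, can be joined by arrows between $X$ and $Y$ so as to form a simple
obstructed quiver.
\end{lemma}
\begin{proof}
It suffices to produce the marked double square and the Markov quiver separately,
on disjoint sets of vertices. By Ramsey's theorem we may assume that each of $X$
and $Y$ has at least $30$ vertices and either has no arrows or is a transitive
tournament.

Suppose that one of them, say $Y$, has no arrows. If $u\in Y$ is joined to $X$
only by arrows $i\to u\to j$, then mutation at $u$ adds an arrow $i\to j$ and
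does not affect the rest of $Y$. With at most three such vertices for each pair,
we can turn five vertices of $X$ into a marked double square, or three into the
Markov quiver.

Now let both be transitive tournaments. In the lists below, arrows go from
earlier to later vertices.

For the marked double square, take vertices $1,u,2,p,z$ in $X$ and $3,u',4,p'$ in
$Y$. Join them by the arrows $2\to3$, $p\to3$, $4\to1$ and $p'\to1$. Mutation at
$u$ and $u'$ doubles the arrows from $1$ to $2,p,z$ and from $3$ to $4,p'$.
Mutation at $p$ then doubles $2\to3$, creates two arrows $1\to3$, and adds arrows
from $1$ and $2$ to $z$. Mutation at $p'$ doubles $4\to1$ and cancels the two
arrows $1\to3$. The result contains a double square marked by $z$.

For the Markov quiver, take $u,1,p$ in $X$ and $2,u',3$ in $Y$. Join them by
$3\to u$, $3\to1$, $1\to2$, $p\to2$ and $p\to3$. Mutation at $u'$ doubles
$2\to3$. Mutation at $u$ doubles $3\to1$ and cancels $p\to3$. Mutation at $p$
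doubles $1\to2$.
\end{proof}

The proof of part (b) below follows the usual approach to counting hereditary
classes of graphs, due to Alekseev~\cite{Ale93}. A family
$\mathcal{F}\subseteq\{-1,0,1\}^m$ \emph{shatters} a set of coordinates if every
assignment of values to these coordinates extends to a member of $\mathcal{F}$.
Karpovsky and Milman~\cite{KM78} showed that if no set of more than $s$
coordinates is shattered, then
\begin{equation}\label{e:KM}
|\mathcal{F}|\leq\sum_{l\leq s}\binom{m}{l}2^{m-l}.
\end{equation}

\begin{proof}[Proof of Theorem~B]
(a) By Lemma~\ref{l:cross} there is a simple obstructed quiver, say with $h$
vertices. By Tur\'an's theorem and a greedy choice, there is $c'>0$ such that for
large $n$ the complete graph on $n$ vertices contains $c'n^2$ edge-disjoint
complete graphs on $h$ vertices. For a uniformly random $Q\in\cQ(n,N)$, each of
them carries a copy of our quiver with probability at least $(2N+1)^{-h^2}$, and
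these events are independent.

(b) There are $2^{n(n-1)/2}$ simple quivers in which every arrow $i\to j$ has
$i<j$. They are acyclic, so they have each of the five properties in
question~\cite{BFZ05,BDP14,Mul14}. It remains to bound the number of simple
quivers that are not obstructed.

Fix $k$ and split the vertices into $k$ parts of nearly equal size. For large $n$
there are at most $3^{n^2/k}$ ways to choose the arrows inside the parts. Fix one
such choice, and let $\mathcal{F}$ be the family of its completions that are not
obstructed. The coordinates of $\mathcal{F}$ are the pairs of vertices in
different parts. By Lemma~\ref{l:cross}, a shattered set of pairs contains no
complete bipartite graph $K_{r,r}$ between two parts. So by the
K\H{o}v\'ari--S\'os--Tur\'an theorem it has $O(n^{2-1/r})$ elements.
Now~\eqref{e:KM} gives $|\mathcal{F}|\leq2^{n^2/2+o(n^2)}$. Letting
$k\to\infty$ completes the proof.

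(c) Let $N\geq2$. Outside a fraction $O(N^{-1/2})$ of $\cQ(n,N)$, any two
vertices are joined by at least $\sqrt{2N}$ arrows. Such quivers are thick, so
Proposition~\ref{p:thick} applies to them. For fixed multiplicities, exactly $n!$
of the $2^{n(n-1)/2}$ orientations are acyclic.
\end{proof}

\begin{remark}
The order $n^2$ of the exponent in part (a) is optimal for every $N$. Indeed, the
acyclic quivers make up a fraction of at least $2^{-n(n-1)/2}$ of $\cQ(n,N)$.
\end{remark}

\end{document}
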